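\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LR}{\mathcal{LR}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pos}{\mathrm{pos}}

\title{Polynomiality of Littlewood-Richardson coefficients\\
from the Cauchy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rassart's theorem: for partitions with at most $k$
parts, the Littlewood-Richardson coefficient $c_{\lambda\mu}^{\nu}$ is a
polynomial in $(\lambda,\mu,\nu)$ of degree at most $\binom{k-1}{2}$ on each
cone of the chamber complex of the hive model. The Cauchy identity places all
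these coefficients in one rational function. Any periodic term in their
quasipolynomials is then ruled out by clearing part of its denominator. The
proof does not use Steinberg's formula, the Kostant partition function,
unimodular matrices or a hyperplane arrangement. The polynomiality of
$c_{N\lambda\,N\mu}^{N\nu}$ in $N$ follows.
\end{abstract}

\section{Introduction}

The Littlewood-Richardson coefficients are the structure constants of the Schur
functions,
\begin{equation}\label{eq:def}
s_\lambda\, s_\mu=\sum_\nu c_{\lambda\mu}^{\nu}\,s_\nu\,.
\end{equation}
They are also the tensor product multiplicities of $\mathrm{GL}_k\mathbb{C}$
and the intersection numbers of Schubert varieties in Grassmannians. By the hive
rule \cite{Buch,KT}, they count lattice points in polytopes whose defining
inequalities depend linearly on $(\lambda,\mu,\nu)$. For general reasons they
are therefore quasipolynomial on the cones of a complex $\LR_k$.

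Hive polytopes can have nonintegral vertices \cite{Buch,KTT}, so one would
expect periodic terms. King, Tollu and Toumazet \cite{KTT} nevertheless
conjectured that $c_{N\lambda\,N\mu}^{N\nu}$ is a polynomial in $N$, with
nonnegative coefficients. Derksen and Weyman \cite{DW} obtained the
polynomiality from the invariant theory of quivers. Rassart
\cite[Theorem~4.1]{Rassart} proved the stronger result that the
quasipolynomials on the cones of $\LR_k$ are polynomials of degree at most
$\binom{k-1}{2}$. Both papers mention an unpublished symplectic argument of
Knutson.

Rassart uses Steinberg's formula to write $c_{\lambda\mu}^{\nu}$ as a signed sum
of $(k!)^2$ values of the Kostant partition function, which is piecewise
polynomial because its matrix is unimodular. He finds the walls of that
function, builds an affine hyperplane arrangement from them, and deforms the
arrangement to compare it with $\LR_k$. Several later arguments treat a single
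ray. Thawinrak \cite{Thawinrak} dispenses with the arrangement there, but keeps
Steinberg's formula and the polynomiality theorem for unimodular matrices.
McSwiggen \cite{McSwiggen} uses box spline deconvolution. Mishna, Rosas and
Sundaram \cite{MRS} use the total unimodularity of a matrix arising from a
resultant. Alexandersson \cite{Alexandersson} shows directly that type $A$
partition functions are eventually polynomial on rays, by an induction based on
a feasibility criterion for flows.

We prove Rassart's theorem on whole cones (Theorem~\ref{thm:main}) without
showing, or quoting, that any auxiliary function is piecewise polynomial.
Section~\ref{sec:hives} recalls $\LR_k$ and its quasipolynomials, which are
needed to state the theorem. Beyond that, we quote only the two textbook
identities \eqref{eq:alt} and \eqref{eq:cauchy}. They show that
$c_{\lambda\mu}^{\nu}$ is a coefficient of a fixed rational function with
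denominator factors $1-t_i/t_j$ (Lemma~\ref{lem:gf}). A periodic term would
split the variables $t_i$ into two classes. Clearing the factors that join the
two classes leaves that term nonzero, and yet confines the whole series to a
slab, which is impossible (Proposition~\ref{prop:key}). The degree bound is just
the number of interior entries of a hive.

Several ideas are borrowed. Identifying a quasipolynomial from its values on
large balls is taken from \cite{Rassart}. Clearing denominators to obtain
difference equations is the method of Dahmen and Micchelli \cite{DM}; see also
De Concini, Procesi and Vergne \cite{DPV}. The principle that a character can
contribute only if it is trivial on a spanning set of denominator exponents
appears in the residue formulas of Szenes and Vergne \cite{SV}.
Lemma~\ref{lem:gf} is a routine consequence of the Cauchy identity, and a
denominator of the same shape occurs in \cite{MRS}. Our contribution is to apply
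the difference equations of this series directly to the quasipolynomials of the
hive model.

\subsection{Schur polynomials and notation}

Fix $k\geq2$; the case $k=1$ is trivial. All partitions have at most $k$ parts.
For $x=(x_1,\ldots,x_k)$ put $A(x)=\prod_{i<j}(1-x_j/x_i)$, and let
$\delta=(k-1,\ldots,1,0)$. The bialternant formula and the Cauchy identity
\cite[I.(3.1) and I.(4.3)]{Macdonald} read
\begin{align}
A(x)\,s_\lambda(x)&=\sum_{\sigma\in\mathfrak{S}_k}\mathrm{sgn}(\sigma)\,
x^{\sigma(\lambda+\delta)-\delta}\,,\label{eq:alt}\\
\prod_{i,j=1}^k\frac1{1-x_iw_j}&=\sum_\lambda s_\lambda(x)\,s_\lambda(w)\,.
\label{eq:cauchy}
\end{align}
Let
\[
V=\{b\in\R^{3k}\ :\ b_1+\cdots+b_{3k}=0\}\,,\qquad L=V\cap\Z^{3k}\,.
\]
We identify a triple satisfying $|\lambda|+|\mu|=|\nu|$ with the point
$b=(\lambda,\mu,-\nu)$ of $V$. For a triple of partitions we write
$c(b)=c_{\lambda\mu}^{\nu}$. Balls and interiors are taken in $V$.

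\subsection{Quasipolynomials and chambers}

A function $q$ on a lattice $L$ is a \emph{quasipolynomial} if, for some
$m\geq1$, it is polynomial on each coset of $mL$. Expanding the indicator
functions of the cosets in the characters $\chi$ of $L/mL$ gives
\begin{equation}\label{eq:fourier}
q(b)=\sum_\chi\chi(b)\,p_\chi(b)\,,
\end{equation}
where the $p_\chi$ are polynomials with complex coefficients.

\begin{lemma}\label{lem:balls}
If the sum \eqref{eq:fourier} vanishes at the lattice points of balls of
arbitrarily large radius, then every $p_\chi$ is zero.
\end{lemma}

\begin{proof}
For each $u\in L$, the polynomial $\sum_\chi\chi(u)p_\chi$ vanishes on
arbitrarily large grids in $u+mL$, so it is zero. Distinct characters are
linearly independent, and the claim follows.
\end{proof}

Let $M$ be an integer matrix of full row rank whose kernel contains no nonzero
nonnegative vector. Its \emph{vector partition function} $\phi_M(u)$ counts the
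nonnegative integer solutions $\xi$ of $M\xi=u$. Its \emph{chamber complex} is
the common refinement of the cones spanned by bases chosen among the columns of
$M$. This is a finite fan subdividing the cone $\pos(M)$ spanned by all the
columns.

\begin{theorem}[Sturmfels \cite{Sturmfels}; see also the introduction of
\cite{SV}]\label{thm:quasi}
On the lattice points of each closed cone of the chamber complex, $\phi_M$
agrees with a quasipolynomial.
\end{theorem}

This holds for every such $M$. We use no information about the periods or the
degrees of these quasipolynomials.

\section{Hives and the Littlewood-Richardson complex}\label{sec:hives}

\begin{definition}
A \emph{hive} is an array of nonnegative real numbers $a_{ij}$, for $i,j\geq0$
and $i+j\leq k$, such that whenever $i+j\leq k-2$,
\begin{equation}\label{eq:hive}
\begin{aligned}
a_{i+1,j}+a_{i,j+1}&\geq a_{ij}+a_{i+1,j+1}\,,\\
a_{i+1,j}+a_{i+1,j+1}&\geq a_{i+2,j}+a_{i,j+1}\,,\\
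a_{i,j+1}+a_{i+1,j+1}&\geq a_{i+1,j}+a_{i,j+2}\,.
\end{aligned}
\end{equation}
It has \emph{boundary} $(\lambda,\mu,\nu)$ if $a_{00}=0$ and, for
$1\leq i\leq k$,
\[
a_{0i}=\lambda_1+\cdots+\lambda_i\,,\qquad
a_{i,k-i}=|\lambda|+\mu_1+\cdots+\mu_i\,,\qquad
a_{i0}=\nu_1+\cdots+\nu_i\,.
\]
\end{definition}

\begin{theorem}[Knutson and Tao \cite{KT}; see also \cite{Buch}]
For partitions with $|\lambda|+|\mu|=|\nu|$, there are exactly
$c_{\lambda\mu}^{\nu}$ hives with integer entries and boundary
$(\lambda,\mu,\nu)$.
\end{theorem}

Summing the first inequality of \eqref{eq:hive} over a rectangle gives
$a_{ij}\leq a_{i0}+a_{0j}\leq2|\nu|$. A hive has $\binom{k-1}{2}$ interior
entries, so
\begin{equation}\label{eq:growth}
0\leq c_{\lambda\mu}^{\nu}\leq(2|\nu|+1)^{\binom{k-1}{2}}\,.
\end{equation}

We now recall Rassart's complex. Write \eqref{eq:hive} as $G_ka\leq B_kb$, where
$a$ lists the interior entries, $b\in V$ is the boundary, and $G_k$ and $B_k$
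are integer matrices. Adding slack variables gives
\[
c(b)=\phi_{E_k}(B_kb)\,,\qquad E_k=(\,G_k\mid I\,)\,.
\]
By the bound on $a_{ij}$, a hive with zero boundary is zero. Hence
Theorem~\ref{thm:quasi} applies to $E_k$.

\begin{definition}[Rassart \cite{Rassart}]
Let $T_k\subset V$ be the cone on which $\lambda$, $\mu$ and $\nu$ are weakly
decreasing and nonnegative, with $\lambda_i,\mu_i\leq\nu_i$ for all $i$. The
\emph{Littlewood-Richardson complex} $\LR_k$ is the fan formed by the cones
$T_k\cap B_k^{-1}(\gamma)$ and their faces, where $\gamma$ runs over the closed
cones of the chamber complex of $E_k$.
\end{definition}

Thus $c$ agrees with a quasipolynomial on each cone of $\LR_k$. The support of
$\LR_k$ is the convex cone of those $b\in T_k$ that are boundaries of hives, and
$c$ vanishes on triples of partitions outside it. The next lemma takes care of
the cones of lower dimension.

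\begin{lemma}\label{lem:pure}
Every cone of $\LR_k$ lies in a cone of $\LR_k$ with nonempty interior.
\end{lemma}

\begin{proof}
The hive $a_{ij}=2k(2i+j)-(i^2+ij+j^2)$ satisfies \eqref{eq:hive} strictly. Its
boundary is $\lambda_i=2k+1-2i$, $\mu_i=\lambda_i+k$, $\nu_i=\lambda_i+2k$,
which is interior to $T_k$. So the support of $\LR_k$ has nonempty interior.
Being convex, it is the closure of its interior, and so it is covered by the
cones of full dimension. In a fan, a cone containing a relative interior point
of another cone contains all of it.
\end{proof}

\section{The Cauchy series}\label{sec:cauchy}

Take $3k$ variables $t=(x,y,z)$ in three groups of $k$, so that
$t^b=x^\lambda y^\mu z^{-\nu}$, and put $\bar z=(1/z_1,\ldots,1/z_k)$. Define
$f:L\to\Z$ by
\begin{equation}\label{eq:F}
F=\frac{A(x)A(y)A(\bar z)}{\prod_{i\leq2k<j}(1-t_i/t_j)}
=\sum_{b\in L}f(b)\,t^b\,,
\end{equation}
where each $(1-t_i/t_j)^{-1}$ is expanded as a geometric series in $t_i/t_j$.
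This is a Laurent polynomial times a formal power series in $x$, $y$ and
$\bar z$.

\begin{lemma}\label{lem:gf}
If $b\in L$ is a triple of partitions, then $f(b)=c(b)$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:cauchy} to $(x,\bar z)$ and to $(y,\bar z)$, and multiply using
\eqref{eq:def}:
\[
F=\sum_{\lambda,\mu,\nu}c_{\lambda\mu}^{\nu}\;
A(x)s_\lambda(x)\cdot A(y)s_\mu(y)\cdot A(\bar z)s_\nu(\bar z)\,.
\]
The only exponent in \eqref{eq:alt} that is a partition is $\lambda$ itself,
because $\sigma(\lambda+\delta)$ is decreasing only for $\sigma=\mathrm{id}$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $C\subseteq V$ be a cone with nonempty interior. A quasipolynomial $q$ that
agrees with $f$ on $C\cap L$ is a polynomial.
\end{proposition}

\begin{proof}
Write $q=\sum\chi p_\chi$ as in \eqref{eq:fourier}, and suppose that
$p_\psi\neq0$ for a nontrivial character $\psi$. Put
\[
S=\{i\ :\ \psi(e_i-e_1)=1\}\,,\qquad \ell(b)=\sum_{i\in S}b_i\,.
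\]
The set $S$ contains $1$. It omits some index, because the vectors $e_i-e_1$
generate $L$. So $\ell$ is a nonzero linear form on $V$.

Let $D$ be the product of those denominator factors $1-t_i/t_j$ of
\eqref{eq:F} for which exactly one of $i,j$ lies in $S$. Multiplication by
$1-t^u$ acts on the coefficients $g$ of a series by
$\nabla_ug(b)=g(b)-g(b-u)$. So multiplication by $D$ acts by a product $\nabla$
of operators $\nabla_u$, where $u=e_i-e_j$ and $\psi(u)\neq1$.

Each factor $1-t_i/t_j$ left in the denominator of $DF$ has $\ell(e_i-e_j)=0$,
and the numerator has finitely many terms. Hence $\nabla f(b)=0$ whenever
$|\ell(b)|$ is large. Also $\nabla q(b)=\nabla f(b)$ whenever $b\in C\cap L$ is
far from the boundary of $C$. Choose $v$ interior to $C$ with $\ell(v)\neq0$.
For any $r$, both conditions hold throughout the ball of radius $r$ about $Rv$
once $R$ is large. Thus $\nabla q$ vanishes at the lattice points of arbitrarily
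large balls.

On the other hand, for any character $\chi$ and polynomial $p$,
\[
\nabla_u(\chi p)(b)=\chi(b)\,\big(p(b)-\chi(u)^{-1}p(b-u)\big)\,.
\]
So $\nabla$ acts on each term of \eqref{eq:fourier} separately, and it
multiplies the top homogeneous part of $p_\psi$ by
$\prod_u(1-\psi(u)^{-1})\neq0$. The $\psi$-term of $\nabla q$ is therefore
nonzero, contradicting Lemma~\ref{lem:balls}.
\end{proof}

\section{Polynomiality on the cones of the complex}

\begin{theorem}[Rassart]\label{thm:main}
On the lattice points of each closed cone of $\LR_k$, the coefficient
$c_{\lambda\mu}^{\nu}$ is given by a polynomial in $(\lambda,\mu,\nu)$ with
rational coefficients and of total degree at most $\binom{k-1}{2}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pure} we may assume that the cone $C$ has nonempty interior.
Let $q$ be a quasipolynomial agreeing with $c$ on $C\cap L$. By
Lemma~\ref{lem:gf} and Proposition~\ref{prop:key}, $q$ is a polynomial. It takes
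integer values on arbitrarily large grids, so its coefficients are rational by
interpolation. If $q\neq0$, Lemma~\ref{lem:balls} provides $b\in C\cap L$ at
which the top homogeneous part of $q$ is nonzero. Then $c(Nb)=q(Nb)$ has degree
$\deg q$ in $N$, and \eqref{eq:growth} gives $\deg q\leq\binom{k-1}{2}$.
\end{proof}

\begin{corollary}
Let $\lambda$, $\mu$, $\nu$ be partitions with at most $k$ parts and
$|\lambda|+|\mu|=|\nu|$. There is a polynomial $P\in\mathbb{Q}[N]$ of degree at
most $\binom{k-1}{2}$ with $P(N)=c_{N\lambda\,N\mu}^{N\nu}$ for all integers
$N\geq1$. If $c_{\lambda\mu}^{\nu}>0$, then $P(0)=1$. On each cone of $\LR_k$,
the coefficient of $N^j$ in $P$ is a homogeneous polynomial of degree $j$ in
$(\lambda,\mu,\nu)$.
\end{corollary}

\begin{proof}
If $b$ is outside the support of $\LR_k$, so is $Nb$ for all $N\geq1$, and we
take $P=0$. Otherwise $b$ lies in a cone with polynomial $q$, and we take
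$P(N)=q(Nb)$. That cone contains the origin, so $P(0)=c(0)=1$.
\end{proof}

\section{An example with three parts}

To see the proof of Proposition~\ref{prop:key} in one case, let $k=3$ and ask
whether a term $(-1)^{\nu_1}p(\lambda,\mu,\nu)$ could occur on a maximal cone of
$\LR_3$. The character $\psi=(-1)^{\nu_1}$ separates $z_1$ from the other eight
variables, so
\[
D=\prod_{i=1}^3(1-x_i/z_1)(1-y_i/z_1)\,.
\]
In $DF$ the variable $z_1$ occurs only in $A(\bar z)$, with exponent $0$, $1$ or
$2$. Hence $\nabla f(b)=0$ as soon as $\nu_1>0$, and the quasipolynomial of the
cone satisfies $\nabla q=0$. But each of the six factors of $\nabla$ doubles the
top homogeneous part of $p$. So $p=0$.

\end{document}
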